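\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sph}{{\mathbb S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Ivory's theorem by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ellipsoid in the spherical or hyperbolic space, equipped with a homeoidal density, exerts no force on its interior points, and the confocal ellipsoids are its equipotential surfaces. The usual proof obtains the first claim by Newton's argument and transfers it to the exterior by means of Ivory's Lemma.

We prove both claims by one argument, which is the same in both geometries and in all dimensions. The force is the projection of the first moment of a piece of the cone over the ellipsoid, and this piece is symmetric about a line.
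\end{abstract}

\section{Introduction} \label{intro}

Two classical theorems describe the attraction of a homeoid, the infinitely thin layer between concentric homothetic ellipsoids. The first is Newton's: {\it a homeoid does not attract the points that it encloses.} The second is associated with the names of Laplace, Ivory, and Chasles: {\it the potential of a homeoid is constant on every confocal ellipsoid.}

Both statements remain true in the spherical and hyperbolic spaces. The non-Euclidean result goes back to W. Killing \cite{Kil} and was taken up by V. Kozlov \cite{Koz}; see \cite{Alb} for the history. I. Izmestiev and S. Tabachnikov proved it in $\Sph^n$ and $\HH^n$ for all $n$ \cite[Section 4.4]{IT} (Theorem 13 in the arXiv version). This theorem is the subject of the present note.

The proof in \cite{IT} follows Ivory \cite{Iv} and Chasles \cite{Ch}, and has four steps:
\begin{enumerate}
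\item the interior field vanishes, because a homeoidal shell cuts equal segments from a geodesic;
\item a linear map takes the ellipsoid to a confocal one and satisfies Ivory's identity for distances;
\item this map takes homeoidal measures to homeoidal measures;
\item hence an exterior potential of one ellipsoid is an interior potential of the other.
\end{enumerate}
The shortest version known to us is due to A. Albouy \cite{Alb}. He works on the sphere, quotes the first step, and streamlines the other three. He also shows that confocal homeoids of equal mass have the same exterior field.

Our proof uses none of these steps and never compares the potentials of two ellipsoids. A one-line integration expresses the force through the first moment of a piece of a cone (Lemma \ref{moment}). A reflection in a line preserves this piece, so the moment lies on the line (Lemma \ref{symm}). The interior and the exterior cases differ only in the choice of the line.

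The symmetry has a Euclidean ancestor. S.-D. Poisson \cite{Poi} found that a homeoid in $\R^3$ attracts an exterior point along the axis of the circumscribed cone, and J. Steiner \cite{St} explained this by arranging the elements of the homeoid in pairs. Our reflection is Steiner's pairing, written as a linear map; Albouy recalls Steiner's argument in the Euclidean part of \cite{Alb}, but does not use it on the sphere. Treating forces as homogeneous objects in the ambient space is in the spirit of projective dynamics \cite{Alb13}. What we add is the moment formula. It makes the cancellation within pairs automatic, whatever the curvature, and it replaces Newton's argument as well.

Section \ref{setting} contains the definitions. In Section \ref{ivory} we prove the theorem, and then deduce Albouy's complement in both geometries.

\section{Homeoids in spaces of constant curvature} \label{setting}

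\subsection{The law of attraction}

Let $n\ge 2$ and $\kappa=\pm1$. Equip $\R^{n+1}$ with the scalar product
\[
\langle x,y\rangle=\kappa x_0y_0+x_1y_1+\dots+x_ny_n .
\]
Let $X$ be the sphere $\Sph^n=\{\langle x,x\rangle=1\}$ if $\kappa=1$, and the upper sheet $\HH^n$ of $\{\langle x,x\rangle=-1\}$ if $\kappa=-1$. Write $s=\sin$ in the first case and $s=\sinh$ in the second.

Given a point $p\in X$, we denote by $\bar y$ the orthogonal projection of $y\in\R^{n+1}$ to $T_pX=p^\perp$. On this subspace the scalar product is positive definite, with norm $\|\cdot\|$.

A unit mass at a point $x$ at distance $r$ from $p$ has the potential $u(r)$, where $u'=-s^{1-n}$. It attracts $p$ with the force $v/s(r)^{n-1}$, where $v\in T_pX$ is the unit vector pointing to $x$. (For charges, reverse the sign.) Since $x=s'(r)p+s(r)v$, we have $\bar x=s(r)v$, and the force equals $\bar x/\|\bar x\|^n$.

\subsection{Confocal ellipsoids}

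\begin{definition}
Let $q$ be a quadratic form of signature $(-,+,\dots,+)$ on $\R^{n+1}$, and let $C$ be one of the two components of $\{q=0\}\setminus\{0\}$. If $\kappa=-1$, we require that $C$ lie strictly inside the future light cone. The hypersurface $E=C\cap X$ is an \emph{ellipsoid}.
\end{definition}

The set $\{q<0\}\cap X$ is the interior of $E$, together with the interior of $-E$ in the spherical case. We write $q(x,y)$ for the bilinear form with $q(x,x)=q(x)$.

The confocal family is defined in principal axes. To find them, minimize $q$ on the compact region bounded by $E$. At a minimum point $e_0$, the space $e_0^\perp$ is also $q$-orthogonal to $e_0$. Both forms are positive definite on it, and so can be diagonalized together. Thus we may assume that $q=q_0$, where
\[
q_\lambda(x)=\frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_n^2}{a_n-\lambda}-\frac{x_0^2}{b+\kappa\lambda},\qquad a_i,\,b>0,
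\]
and $a_i<b$ if $\kappa=-1$. The $a_i$ need not be distinct. Equivalently,
\begin{equation} \label{resolvent}
q_\lambda(x)=\langle (A-\lambda)^{-1}x,x\rangle,\qquad A=\diag(-\kappa b,a_1,\dots,a_n).
\end{equation}

\begin{definition}
The ellipsoids \emph{confocal} with $E=E_0$ are
\[
E_\lambda=\{x\in X\mid q_\lambda(x)=0,\ x_0>0\},\qquad \lambda<\min a_i,\quad b+\kappa\lambda>0 .
\]
\end{definition}

In the chart $x_i/x_0$, these are Euclidean ellipsoids whose squared semiaxes $(a_i-\lambda)/(b+\kappa\lambda)$ strictly decrease in $\lambda$. Hence they are connected and nested. Those with $\lambda>0$ lie inside $E$, and those with $\lambda<0$ fill the exterior of $E$ in $X\cap\{x_0>0\}$.

\subsection{Homeoidal densities}

Let $dx$ be the volume element of $X$, and $dy$ the Lebesgue measure on $\R^{n+1}$.

\begin{definition}
The \emph{homeoidal measure} $\mu$ on $E$ is the limit, as $\epsilon\to0^+$, of the measure $dx/\epsilon$ on the layer $\{0\le q\le\epsilon\}\subset X$ along $E$. The measure $m$ on $C$ is the limit of $dy/\epsilon$ on the layer $\{0\le q\le\epsilon\}\subset\R^{n+1}$ along $C$.
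\end{definition}

Thus $\mu$ has density $1/\|\grad q\|$ with respect to the area of $E$, and the homeoidal densities of \cite{IT} are its constant multiples. The potential and the force field of $\mu$ are
\[
U(p)=\int_E u(r)\,d\mu(x),\qquad
F(p)=\grad U(p)=\int_E\frac{\bar x}{\|\bar x\|^n}\,d\mu(x),
\]
the second formula being valid for $p\notin E\cup-E$. Like every single layer potential with bounded density, $U$ is continuous on all of $X$.

The measure $m$ is the familiar invariant measure on a light cone: {\it a linear map that preserves $q$ and $C$ preserves $m$}. Indeed, such a map has determinant $\pm1$ and takes each layer to itself.

In the polar coordinates $y=tx$, with $t>0$ and $x\in X$, we have $dy=t^n\,dt\,dx$, and the layer $0\le q(y)\le\epsilon$ is given by $0\le q(x)\le\epsilon/t^2$. Therefore
\begin{equation} \label{polar}
dm=t^{n-2}\,dt\,d\mu .
\end{equation}

\section{Ivory's theorem} \label{ivory}

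\subsection{The force as a first moment}

Fix a point $p\in X$ not on $E\cup-E$, so that $\bar x\ne0$ for all $x\in E$. The round cylinder with axis $\R p$ cuts from the cone $C$ a bounded piece $K$. Let $M$ be its first moment:
\[
K=\{y\in C\mid \|\bar y\|\le1\},\qquad M=\int_K y\,dm(y).
\]

\begin{lemma} \label{moment}
One has $F(p)=n\bar M$.
\end{lemma}

\begin{proof}
By \eqref{polar},
\[
\bar M=\int_E\int_0^{1/\|\bar x\|}t\bar x\;t^{n-2}\,dt\,d\mu(x)=\frac1n\int_E\frac{\bar x}{\|\bar x\|^n}\,d\mu(x).\qedhere
\]
\end{proof}

\begin{lemma} \label{symm}
Let $w\in\R^{n+1}$ be a vector with $q(w)<0$ such that $\langle\bar w,z\rangle=0$ whenever $q(w,z)=0$. Then $F(p)$ is a multiple of $\bar w$.
\end{lemma}

\begin{proof}
Consider the reflection in the line $\R w$ given by
\[
S(\alpha w+z)=\alpha w-z,\qquad \alpha\in\R,\quad q(w,z)=0 .
\]
It preserves $q$. Since it fixes $w$, it does not exchange the two halves of the solid cone $\{q<0\}$. Hence it preserves $C$ and $m$.

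By assumption, $\langle \bar w,\bar z\rangle=\langle\bar w,z\rangle=0$. So $\|\alpha\bar w-\bar z\|=\|\alpha\bar w+\bar z\|$, and $S$ preserves $K$. It follows that $SM=M$, that is, $M\in\R w$. Now apply Lemma \ref{moment}.
\end{proof}

\subsection{The two axes of symmetry}

\begin{theorem} \label{main}
Let $E$ be an ellipsoid in $\Sph^n$ or $\HH^n$ with a homeoidal density. Then its field is zero in the interior of $E$, and its potential is constant on each confocal ellipsoid $E_\lambda$. On the sphere, the same holds for the interior of $-E$ and for each $-E_\lambda$.
\end{theorem}

\begin{proof}
Let $q(p)<0$. Take $w=p$ in Lemma \ref{symm}. Since $\bar w=0$, the hypothesis holds, and $F(p)=0$. This proves the first claim. It also proves the second one for $\lambda>0$ and, by continuity of $U$, for $\lambda=0$.

Now let $q_\lambda(p)=0$ with $\lambda<0$, and put $\nu=(A-\lambda)^{-1}p$. By \eqref{resolvent}, we have $\langle\nu,p\rangle=0$, and $2\nu$ is the gradient of $q_\lambda$ at $p$. Thus $\nu\in T_pX$ is a non-zero normal to the ellipsoid $\pm E_\lambda$ through $p$. Take
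\[
w=A\nu=p+\lambda\nu .
\]
Then
\[
\bar w=\lambda\nu,\qquad q(w,z)=\langle A^{-1}w,z\rangle=\langle\nu,z\rangle,\qquad q(w)=\lambda\|\nu\|^2<0 .
\]
So Lemma \ref{symm} applies, and $F(p)$ is a multiple of $\nu$. The gradient of $U$ is therefore everywhere normal to this connected ellipsoid, and $U$ is constant on it.
\end{proof}

\begin{remark}
The vectors $y$, $Sy$, and $w$ are coplanar. Acting on the rays of $C$, the reflection $S$ thus exchanges the ends of every chord of $E$ through the interior point on the line $\R w$. For $w=p$, this is Newton's pairing. For $w=A\nu$, the point is the pole, with respect to $E$, of the hyperplane tangent to $E_\lambda$ at $p$, and the pairing is Steiner's. The identity $A\nu=p+\lambda\nu$ expresses the classical fact that this pole lies on the normal to $E_\lambda$.
\end{remark}

\subsection{Confocal homeoids of equal mass}

The following complement to Theorem \ref{main} is due, in the spherical case, to Albouy \cite[Theorem 2]{Alb}. It follows by a standard flux argument.

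\begin{corollary}
Two confocal ellipsoids in $\Sph^n$ or $\HH^n$, with homeoidal densities of the same total mass, create the same field outside both of them (and of their antipodes, on the sphere).
\end{corollary}

\begin{proof}
For an exterior point $p$ with $p_0>0$, define $\Lambda(p)$ by $p\in E_{\Lambda(p)}$. At $\lambda=\Lambda(p)$ we have $\partial_\lambda q_\lambda(p)=\|\nu\|^2>0$, so $\Lambda$ is smooth and $\grad\Lambda=-2\nu/\|\nu\|^2\neq0$. By Theorem \ref{main}, the difference of the two potentials has the form $\phi(\Lambda)$. The flux of its gradient through an enclosing ellipsoid $E_\lambda$ is then a non-zero multiple of $\phi'(\lambda)$.

The field of a unit mass is divergence-free away from this mass and its antipode. Hence its flux through $E_\lambda$ is the same for all positions of the mass inside $E_\lambda$. The total masses being equal, we get $\phi'=0$. On the sphere, the equality of the fields extends to $p_0=0$ by continuity, and to $p_0<0$ because $F(-p)=F(p)$ as vectors in $\R^{n+1}$.
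\end{proof}

If $a_1=\dots=a_n$, the $E_\lambda$ are concentric spheres, and in this proof one of the two ellipsoids may be replaced by a point mass at the center. This gives the non-Euclidean version of Newton's theorem on spherical shells \cite[Section 4.2]{IT}.

\subsection{A final remark}

The same proof gives the Euclidean theorem. Take $X=\{x_0=1\}$, $\bar y=y-y_0p$, and $q_\lambda=\sum_{i\ge1} x_i^2/(a_i-\lambda)-x_0^2$. For $p\in E_\lambda$, let $\nu_0=0$ and $\nu_i=p_i/(a_i-\lambda)$. The vector $w=p+\lambda\nu$ satisfies $\bar w=\lambda\nu$ and $q(w,z)=\nu\cdot\bar z$. Lemmas \ref{moment} and \ref{symm} then apply as before, with $\bar w\cdot\bar z$ in place of $\langle\bar w,z\rangle$.

\end{document}
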